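\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf On the Character Variety of the Groups $\langle x,y\mid x^m=y^n\rangle$.\\[0.2cm]
A Proof by Cramer's Rule}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{14.5cm}
\hrule
\bigskip
\noindent{\small\bf Abstract}

\medskip
\begin{footnotesize}
\quad Let $m,n$ be nonzero integers and let $G=\langle x,y\mid x^m=y^n\rangle$.
Mart\'{\i}n-Morales and Oller-Marc\'en showed that the ideal $J$ defining the
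$SL(2,\C)$ character variety $X(G)$ has the same zeros as an intersection
$I_1\cap I_2\cap I_3$ of three explicit ideals. We derive their theorem from one
$3\times3$ linear system, using no results about representations or character
varieties. The same system gives the equality $J=I_1\cap I_2\cap I_3$, which they
conjectured. We then recover the irreducible components of $X(G)$, and obtain all
the incidences between them from a single product formula.
\end{footnotesize}
\bigskip
\hrule
\end{minipage}
\end{center}

\section*{Introduction}

The characters of the representations of a finitely presented group in
$SL(2,\C)$ form an affine algebraic set \cite{CS}. By a theorem of
Gonz\'alez-Acu\~na and Montesinos \cite[Theor.~3.2]{GM}, equations for this set
can be read off a presentation. They do not display its components, and even for
one-relator groups it takes some work to find them.

For $G=\langle x,y\mid x^m=y^n\rangle$ this was done by Mart\'{\i}n-Morales and
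Oller-Marc\'en. Their main theorem \cite[Theor.~3.1]{MO} splits the zero set of the
ideal $J$ of equations into two families of lines, $V(I_1)$ and $V(I_2)$, and its
intersection $V(I_3)$ with a cubic surface $D=0$. They prove the inclusions
$I_1I_2I_3\subseteq J\subseteq I_1\cap I_2\cap I_3$ through long trace identities
that depend on the parities of $m$ and $n$, and they conjecture that the second
inclusion is an equality. They go on to count the components and their incidences
\cite[Theors.~4.9 and 5.9]{MO}.

When $m$ and $n$ are coprime, $G$ is a torus knot group, and its set of characters
has a well-known short description. One separates reducible from irreducible
representations, and shows that the latter send $x^m$ to $\pm\Id$. This can be
done with Jordan forms (Mu\~noz \cite{Mu}), with Schur's lemma (March\'e
\cite[\S3.1]{Ma}; see Klassen \cite{Kl} for $SU(2)$), or with a normal form for
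irreducible pairs (as in \cite[\S2.1]{TY}). Mart\'{\i}nez and Mu\~noz \cite{MM}
treat arbitrary exponents in this way. To reach the theorem on $V(J)$ by this
route one adds two results: the theorem of \cite{GM}, which says that every zero
of $J$ is a character, and the criterion which says that $D=0$ detects
reducibility. The route concerns points, and it does not give the inclusion
$I_1I_2I_3\subseteq J$.

In this note one determinant replaces both of those results and the
classification of representations. The matrix $A^m-B^n$ is a linear combination of
$\Id$, $A$ and $B^{-1}$. Three of the generators of $J$ are linear forms in its
three coefficients, and their determinant is $-2D$. So at a zero of $J$ either $D$
vanishes or all three coefficients do, and the second alternative gives the lines.
Since Cramer's rule holds over any commutative ring, a few more lines prove the
conjectured equality of ideals, and with it both inclusions of \cite{MO}. We know
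of no earlier proof of this equality for general $m$ and $n$. For torus knots it
is closely related to the absence of nilpotents proved in \cite{Ma} by skein
theory.

The tools are old. Expanding a relation in a basis of the matrix algebra, with
trace polynomials as coefficients, is a standard method (see \cite{BH,HLM,CG}),
and the expression of $D$ as a symmetric determinant is classical (see \cite{Go}).
Part of our Lemma~\ref{cramer}, namely $c_1D,c_2D\in J$, is
\cite[Lemma~3.7]{MO}. What we add is the observation that this one system contains
the whole theorem, together with a formula (Lemma~\ref{fibre}) which replaces the
case-by-case enumeration in \cite[\S5]{MO}. No result of the cited papers is used
in the proofs.

Sections~\ref{traces} and~\ref{polys} set up the trace coordinates and the
polynomials that occur in the statement. Section~\ref{main} contains the proof of
the main theorem. The components of $X(G)$ are listed in Section~\ref{comp} and
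their incidences are counted in Section~\ref{comb}. Section~\ref{com}, on which
nothing else depends, shows that the various descriptions of $J$ in \cite{MO}
define the same ideal.

\section{Trace Coordinates}\label{traces}

Throughout, $m$ and $n$ are nonzero integers. For $A,B\in SL(2,\C)$ we write
$$
t(A,B)=(X,Y,Z)=(\tr A,\tr B,\tr AB).
$$
The character variety of $G$ is the set
$X(G)=\{t(A,B)\mid A^m=B^n\}\subseteq\C^3$. The map $t$ is onto $\C^3$, because
$$
t\left(\begin{pmatrix}u&1\\0&u^{-1}\end{pmatrix},
\begin{pmatrix}v&0\\w&v^{-1}\end{pmatrix}\right)
=\bigl(u+u^{-1},\ v+v^{-1},\ uv+(uv)^{-1}+w\bigr).
$$
Thus identities in $\C[X,Y,Z]$ may be checked on pairs of matrices. Unless we say
so, no relation between $A$ and $B$ is assumed.

Let $(h_r(T))_{r\in\Z}$ be the solution of the recurrence
\begin{equation}\label{rec}
p_{r+1}+p_{r-1}=Tp_r
\end{equation}
with $h_0=0$ and $h_1=1$. The Cayley--Hamilton identities $A+A^{-1}=X\,\Id$ and
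$B+B^{-1}=Y\,\Id$ give, for every $r\in\Z$,
\begin{equation}\label{powers}
A^r=h_r(X)A-h_{r-1}(X)\,\Id,\qquad B^r=h_{r+1}(Y)\,\Id-h_r(Y)B^{-1}.
\end{equation}
Indeed, in each formula the two sides agree for $r=0,1$ and satisfy \eqref{rec},
with $T=X$ or $T=Y$. The first formula, applied to both matrices, shows that
$F_{a,b}=\tr A^aB^{-b}$ is a polynomial in $X,Y,Z$. The ideal studied in \cite{MO}
is
$$
J=\langle F_{i,k}-F_{j,l}\mid i-j=m,\ k-l=n\rangle\subseteq\C[X,Y,Z].
$$
Here $F_{i,k}-F_{j,l}=\tr A^j(A^m-B^n)B^{-k}$, so that
$$
J=\langle P_{j,k}\mid j,k\in\Z\rangle,\qquad\text{where}\quad
P_{j,k}=\tr A^jEB^k\quad\text{and}\quad E=A^m-B^n.
$$

\section{Some Chebyshev Polynomials and Their Roots}\label{polys}

The statement of the main theorem involves the four solutions of \eqref{rec} in
the following table. Each entry of the last column is a linear combination of
$u^r$ and $u^{-r}$ with the right values at $r=0,1$, which proves it correct.
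$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
p_r & (p_0,p_1) & p_r(u+u^{-1})\\ \hline
s_{2r}=h_r & (0,1) & u^{1-r}(u^{2r}-1)/(u^2-1)\\
s_{2r+1} & (1,T+1) & u^{-r}(u^{2r+1}-1)/(u-1)\\
f_r & (2,T) & u^{-r}(u^{2r}+1)\\
\sigma_{2r+1} & (1,T-1) & u^{-r}(u^{2r+1}+1)/(u+1)
\end{array}
$$
The names are those of \cite{MO}. We put $s_k^+=s_k$, and we let $s_k^-$ be
$f_{k/2}$ for even $k$ and $\sigma_k$ for odd $k$. For $\e=\pm1$ let
$$
\Omega_k^\e=\{u+u^{-1}\mid u^k=\e,\ u\neq\pm1\}.
$$

\begin{lemma}\label{roots}
Let $k\neq0$. The polynomials $s_k^\e$ and $h_k$ have only simple roots, and their
sets of roots are $\Omega_k^\e$ and $\Omega_k^+\cup\Omega_k^-$ respectively. On
$\Omega_k^\e$ we have $h_{k+1}=\e$ and $h_{k-1}=-\e$.
\end{lemma}

\begin{proof}
By the table, $s_k^\e(u+u^{-1})$ is obtained from $u^k-\e$, up to a power of $u$,
by removing any factors $u\pm1$. This gives the roots. They are simple because a
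multiple root would produce a multiple zero of $u^k-\e$ in $\C^*$. The claim on
$h_k$ follows from $h_k=s_{2k}^+$. For the last claim put $u^k=\e$ in
$h_{k\pm1}(u+u^{-1})=(u^{k\pm1}-u^{-k\mp1})/(u-u^{-1})$.
\end{proof}

\section{Decomposing the Ideal $J$}\label{main}

Let $D=X^2+Y^2+Z^2-XYZ-4$. In our notation the three ideals of \cite{MO} are
$$
I_1=\langle s_m^+(X),s_n^+(Y)\rangle,\qquad
I_2=\langle s_m^-(X),s_n^-(Y)\rangle,\qquad
I_3=J+\langle D\rangle.
$$

\begin{theo}\label{mainTheorem}
$V(J)=V(I_1\cap I_2\cap I_3)=V(I_1)\cup V(I_2)\cup V(I_3)$. Moreover,
$J=I_1\cap I_2\cap I_3$.
\end{theo}

The first assertion is \cite[Theor.~3.1]{MO}, and the second is the conjecture at
the end of \cite[\S3]{MO}. We prove them in this order.

\subsection{The Equality of Varieties}

By \eqref{powers},
\begin{equation}\label{E}
E=c_0\,\Id+c_1A+c_2B^{-1},
\end{equation}
where
$$
c_0=-h_{m-1}(X)-h_{n+1}(Y),\qquad c_1=h_m(X),\qquad c_2=h_n(Y).
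$$
Let $K=\langle c_0,c_1,c_2\rangle\subseteq\C[X,Y,Z]$.

\begin{lemma}\label{cramer}
$DK\subseteq J\subseteq K$.
\end{lemma}

\begin{proof}
Multiplying \eqref{E} by $A^j$ on the left and by $B^k$ on the right, and taking
traces, we get
$$
P_{j,k}=c_0\tr A^jB^k+c_1\tr A^{j+1}B^k+c_2\tr A^jB^{k-1}\in K.
$$
Three of these equations read
\begin{equation}\label{system}
\begin{pmatrix}P_{0,0}\\P_{-1,0}\\P_{0,1}\end{pmatrix}
=\begin{pmatrix}2&X&Y\\X&2&Z\\Y&Z&2\end{pmatrix}
\begin{pmatrix}c_0\\c_1\\c_2\end{pmatrix}.
\end{equation}
The determinant is $8+2XYZ-2X^2-2Y^2-2Z^2=-2D$. Multiplying by the adjugate matrix
shows that $Dc_0,Dc_1,Dc_2\in J$.
\end{proof}

\begin{lemma}\label{lines}
$V(K)=(\Omega_m^+\times\Omega_n^+\times\C)\cup(\Omega_m^-\times\Omega_n^-\times\C)
=V(I_1)\cup V(I_2)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{roots}, $c_1=c_2=0$ means that $X\in\Omega_m^\e$ and
$Y\in\Omega_n^{\e'}$ for some signs $\e,\e'$, and then $c_0=\e-\e'$. This is the
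first equality. The second is the description of the roots of $s_k^\e$.
\end{proof}

By Lemma~\ref{cramer}, $V(K)\subseteq V(J)\subseteq V(K)\cup V(D)$. Therefore
$$
V(J)=V(K)\cup\bigl(V(J)\cap V(D)\bigr)=V(I_1)\cup V(I_2)\cup V(I_3).
$$
The zero set of a finite intersection of ideals is the union of their zero sets,
so the first assertion of Theorem~\ref{mainTheorem} is proved.\qed

\subsection{The Equality of Ideals}\label{ideals}

If $p(X)$ and $q(Y)$ are nonzero polynomials with simple roots, the Chinese
remainder theorem gives
$$
\C[X,Y,Z]/\langle p(X),q(Y)\rangle\cong\prod_{p(a)=q(b)=0}\C[Z].
$$
A further polynomial in $X$ and $Y$ is a constant in each factor, so dividing by
it just deletes some factors. Hence each of $I_1$, $I_2$ and $K$ consists of all
the polynomials that vanish on its zero set. By Lemma~\ref{lines} it follows that
$K=I_1\cap I_2$.

We already know that $J\subseteq K\cap I_3$. Conversely, let $P+DQ\in K$ with
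$P\in J$. Then $DQ\in K$. Being monic in $Z$, the polynomial $D$ does not vanish
identically on any of the lines that make up $V(K)$, so $Q$ vanishes on all of
them. Thus $Q\in K$, and $DQ\in J$ by Lemma~\ref{cramer}. This proves
$J=K\cap I_3=I_1\cap I_2\cap I_3$.\qed

\section{The Components of $X(G)$}\label{comp}

Let $d=\gcd(m,n)>0$, write $m=dm'$ and $n=dn'$, and let $\mu_d$ be the group of
$d$-th roots of unity.

\subsection{The Lines}

Call a pair $(u,v)\in(\C^*)^2$ \emph{admissible} if $u^m=v^n=\pm1$ and
$u,v\neq\pm1$. By Lemma~\ref{lines}, $V(I_1)\cup V(I_2)$ is the union of the
parallel lines
$$
L_{u,v}=\{u+u^{-1}\}\times\{v+v^{-1}\}\times\C,\qquad (u,v)\text{ admissible}.
$$
Each line comes from exactly four admissible pairs, namely $(u^{\pm1},v^{\pm1})$.
Just one of them has the form $(e^{\pi ia/|m|},e^{\pi ib/|n|})$ with integers
$0<a<|m|$ and $0<b<|n|$, and a pair of this form is admissible if and only if
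$a\equiv b\pmod2$. These labels, which are those of \cite{Mu,MM}, are the squares
of an $(|m|-1)\times(|n|-1)$ chessboard that have the colour of the corner
$(1,1)$. So there are $\lceil(|m|-1)(|n|-1)/2\rceil$ lines.

\subsection{The Curves}

The diagonal matrices with first entries $u$ and $v$ are sent by $t$ to
$$
\varphi(u,v)=\bigl(u+u^{-1},\ v+v^{-1},\ uv+(uv)^{-1}\bigr)=\varphi(u^{-1},v^{-1}).
$$
Direct calculation gives
\begin{gather}
D(u+u^{-1},v+v^{-1},Z)=(Z-uv-u^{-1}v^{-1})(Z-uv^{-1}-u^{-1}v),\label{factor}\\
F_{a,b}(\varphi(u,v))=u^av^{-b}+u^{-a}v^b.\label{diag}
\end{gather}
By \eqref{factor}, the image of $\varphi$ is $V(D)$. For $\xi\in\mu_d$ put
$C_\xi=\{\varphi(u,v)\mid u^{m'}v^{-n'}=\xi\}$.

\begin{lemma}\label{curves}
The sets $C_\xi$ are irreducible algebraic curves whose union is $V(I_3)$. The
curves $C_\xi$ and $C_\eta$ coincide if $\eta=\xi^{\pm1}$, and are disjoint
otherwise.
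\end{lemma}

\begin{proof}
If $u^m=v^n$, then $E=0$ for the diagonal pair, so $\varphi(u,v)\in V(J)$.
Conversely, if $\varphi(u,v)\in V(J)$, then $F_{m,n}-2\in J$ and \eqref{diag}
force $u^mv^{-n}=1$. So $V(I_3)=\bigcup_\xi C_\xi$.

Again by \eqref{diag}, $C_\xi=V(D,\,F_{m',n'}-\xi-\xi^{-1})$. This shows that
$C_\xi$ is algebraic and proves the last statement. Finally, choose integers with
$\alpha m'-\beta n'=1$. The solutions of $u^{m'}v^{-n'}=\xi$ are the pairs
$(\xi^\alpha z^{n'},\xi^\beta z^{m'})$ with $z\in\C^*$, as one sees by taking
$z=u^{-\beta}v^\alpha$. Thus $C_\xi$ is the image of $\C^*$ under a nonconstant
morphism, and is an irreducible curve.
\end{proof}

\subsection{The Number of Components}

\begin{theo}\label{count}
$X(G)=V(J)$, and its irreducible components are the lines $L_{u,v}$ and the curves
$C_\xi$. Counting first the lines and then the curves, their number is
$$
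\begin{cases}
\dfrac{(|m|-1)(|n|-1)}{2}+\dfrac{d+1}{2}&\text{for odd $d$},\\[0.35cm]
\dfrac{(|m|-1)(|n|-1)+1}{2}+\dfrac{d+2}{2}&\text{for even $d$}.
\end{cases}
$$
\end{theo}

\begin{proof}
If $E=0$, then every $P_{j,k}$ vanishes, so $X(G)\subseteq V(J)$. Conversely,
every pair $(A,B)$ over a point of $V(K)$ has $E=0$ by \eqref{E}, and every point
of $V(I_3)$ comes from a diagonal pair with $E=0$.

No line $L_{u,v}$ lies in $V(D)$, so none of them is a curve $C_\xi$. There are
$\lfloor d/2\rfloor+1$ curves, one for each set $\{\xi,\xi^{-1}\}$. The lines were
counted above, and $(|m|-1)(|n|-1)$ is odd exactly when $d$ is even.
\end{proof}

\section{Incidences between the Components}\label{comb}

Put $M=|m'|$ and $N=|n'|$, and define
$$
\theta(u,v)=(u^{m'}v^{-n'},\ u^{m'}v^{n'}).
$$
Note that $\theta(u,v)\in\mu_d\times\mu_d$ if and only if $u^m=v^n=\pm1$.

By \eqref{factor}, the line $L_{u,v}$ meets $V(D)$ at $\varphi(u,v)$ and
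$\varphi(u,v^{-1})$ only. These points are distinct, since their third coordinates
differ by $(u-u^{-1})(v-v^{-1})\neq0$. If $\theta(u,v)=(\xi,\eta)$, they lie on
$C_\xi$ and $C_\eta$ respectively, and we say that the line \emph{joins} these two
curves (in either order; they may coincide). This rule appears in
\cite[Prop.~5.3]{MO} and in \cite{MM}. The lines are pairwise disjoint, and so are
the curves, so it only remains to count the lines joining two given curves. We
write $\delta$ for the Kronecker symbol.

\begin{lemma}\label{fibre}
For $\xi,\eta\in\mu_d$, the number of admissible pairs with
$\theta(u,v)=(\xi,\eta)$ is
$$
\nu(\xi,\eta)=2\,(M-\delta_{\xi,\eta^{-1}})\,(N-\delta_{\xi,\eta}).
$$
\end{lemma}

\begin{proof}
The squares $U=u^2$ and $W=v^2$ of such a pair satisfy
$$
U^{m'}=\xi\eta,\quad U\neq1,\qquad W^{n'}=\xi^{-1}\eta,\quad W\neq1.
$$
The variables are now separated, and there are
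$(M-\delta_{\xi,\eta^{-1}})(N-\delta_{\xi,\eta})$ solutions $(U,W)$. Fix one of
them. For each of the four choices of square roots $(u,v)$, the entries of
$\theta(u,v)$ have the same product and the same quotient as $\xi$ and $\eta$.
Hence $\theta(u,v)=\pm(\xi,\eta)$. At least one of $m'$ and $n'$ is odd, and
negating the corresponding variable reverses this sign. So exactly two choices
give $(\xi,\eta)$, and both are admissible.
\end{proof}

\begin{theo}\label{incidence}
The number of lines joining $C_\xi$ and $C_\eta$ is
$$
\begin{cases}
(M-1)(N-1)/2&\text{if $C_\xi=C_\eta$ and $\xi=\pm1$},\\
(M-1)N+M(N-1)&\text{if $C_\xi=C_\eta$ and $\xi\neq\pm1$},\\
2^{e}MN&\text{if $C_\xi\neq C_\eta$},
\end{cases}
$$
where $e\in\{0,1,2\}$ says how many of $\xi$ and $\eta$ are different from $\pm1$.
\end{theo}

\begin{proof}
Every line comes from four admissible pairs. So the number sought is one quarter
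of the sum of $\nu$ over the distinct pairs among $(\xi^{\pm1},\eta^{\pm1})$ and
$(\eta^{\pm1},\xi^{\pm1})$. In the first case there is one pair, with
$\nu=2(M-1)(N-1)$. In the second there are two with $\nu=2(M-1)N$ and two with
$\nu=2M(N-1)$. In the third there are $2^{e+1}$ pairs, each with $\nu=2MN$.
\end{proof}

Let $a$ be the number of curves $C_\xi$ with $\xi=\pm1$, and let $b$ be the number
of other curves. Thus $(a,b)=(1,\frac{d-1}2)$ for odd $d$ and
$(a,b)=(2,\frac{d-2}2)$ for even $d$. Sorted by the curves they join, the lines
number
$$
a\,\frac{(M-1)(N-1)}2+b\,\bigl[(M-1)N+M(N-1)\bigr]
+\binom a2MN+ab\cdot2MN+\binom b2\,4MN.
$$
This is the decomposition given in \cite[Theor.~5.9]{MO}.

\begin{ex}
For $(m,n)=(42,30)$ we have $d=6$, $M=7$, $N=5$ and $a=b=2$. The sum is
$24+116+35+280+140=595$, in agreement with the value $(41\cdot29+1)/2$ from
Theorem~\ref{count}.
\end{ex}

\section{Comments on the Definition of $J$}\label{com}

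In \cite{MO} the ideal $J$ is also presented by three generators, and is regarded
as the ideal of $X(G)$. For other one-relator presentations such descriptions can
define different ideals \cite{HP}. Here they agree, so
Theorem~\ref{mainTheorem} holds under each reading.

\subsection{Three Generators}

Reductions of the following kind are familiar for groups with two generators; see
\cite{Tr}.

\begin{prop}
$J=\langle F_{m,n}-2,\ F_{m+1,n}-X,\ F_{m,n-1}-Y\rangle$.
\end{prop}

\begin{proof}
The ideal on the right is $J_0=\langle P_{0,-n},P_{1,-n},P_{0,1-n}\rangle$. The
array $(P_{j,k})$ satisfies \eqref{rec} in $j$ with $T=X$, and in $k$ with $T=Y$.
So if $J_0$ contains two adjacent entries of a row or column, it contains that
whole row or column. Hence it contains every $P_{0,k}$ and every $P_{j,-n}$. In
particular it contains $P_{0,0}$, $P_{0,1}$ and
$$
P_{-1,0}=\tr A^{m-1}-\tr A^{-1}B^n=-P_{1-m,-n}.
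$$
By \eqref{E} we have $P_{-1,1}=(XY-Z)c_0+Yc_1+Xc_2$, and so \eqref{system} gives
$$
2P_{-1,1}=-ZP_{0,0}+YP_{-1,0}+XP_{0,1}\in J_0.
$$
Thus $J_0$ contains a $2\times2$ block of adjacent entries, and therefore the
whole array.
\end{proof}

\subsection{The Primary Decomposition}

For torus knots, the counterpart of the next statement for skein modules is due to
March\'e \cite{Ma}.

\begin{prop}
$J$ is the ideal of all polynomials vanishing on $X(G)$. Hence it is the
intersection of the prime ideals of the lines $L_{u,v}$ and of the curves $C_\xi$.
\end{prop}

\begin{proof}
By Section~\ref{ideals} and Theorem~\ref{count}, it suffices to show that a
polynomial $g$ vanishing on $V(I_3)$ lies in $I_3$. The element $u^m-v^n$ of
$\C[u^{\pm1},v^{\pm1}]$ is squarefree, since its derivative in $u$ is a unit, and
$g\circ\varphi$ vanishes on its zero set. By the Nullstellensatz,
$$
g\circ\varphi=\sum_{j,k}a_{jk}\,u^j(u^m-v^n)v^k
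$$
for finitely many $a_{jk}\in\C$. Replace $(u,v)$ by $(u^{-1},v^{-1})$ and add the
two equations. The result says that $2g-\sum a_{jk}P_{j,k}$ vanishes on the image
$V(D)$ of $\varphi$. Now $D$ is squarefree too, being monic in $Z$ with
discriminant $(X^2-4)(Y^2-4)\neq0$. So $D$ divides $2g-\sum a_{jk}P_{j,k}$, and
$g\in I_3$.
\end{proof}

\end{document}
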